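\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Worst-case complexity and suboptimality of the\\
Fletcher--Reeves method for smooth optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case complexity of the Fletcher--Reeves conjugate gradient
method, with exact linesearches, on the three standard classes of functions with
$L$-Lipschitz gradient. We first show that the method need not converge linearly on
strongly convex functions: for every condition number $\kappa>1$, there is a function
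of two variables on which its error decays only as a power of the iteration count $k$.
We then find the exact exponent when the dimension is unrestricted. The error is always
$O(k^{-1/(\sqrt\kappa-1)})$, and no larger exponent is valid, so that a relative
accuracy $\epsilon$ costs $\epsilon^{-(\sqrt\kappa-1)+o(1)}$ iterations in the worst
case. For convex functions with level set of radius $R$, the cost of an absolute
accuracy $\epsilon$ is $\exp(\Theta(LR^2/\epsilon))$. For nonconvex functions with
initial gap $\Delta$, the cost of reducing the gradient norm to $\epsilon$ is
$\exp(\Theta(L\Delta/\epsilon^2))$. In all three classes the method is therefore
exponentially slower than steepest descent in the worst case. The same results hold for
the Dai--Yuan and conjugate descent methods.
\end{abstract}

\section{Introduction}

The method of Fletcher and Reeves \cite{FR64} was the first extension of conjugate
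gradients to general smooth functions, and it remains the textbook representative of
this family. Its global convergence was proved by Zoutendijk \cite{Zout70} for exact
linesearches and by Al-Baali \cite{AlBa85} for strong Wolfe linesearches. This
distinguishes it from the Polak--Ribi\`ere--Polyak method, which may fail on nonconvex
functions (see \cite{Powe84} and, for a recent example, \cite{Diao26}). These theorems
do not say how many iterations the method may need, and that question is the subject of
this paper.

Slow behaviour has been observed for a long time. On a convex quadratic, a wrong initial
direction destroys finite termination and leaves a linear rate \cite{CW72,Powe76}.
Powell \cite{Powe77} noted that, on a spherical quadratic in two variables, the angle
between the search direction and the negative gradient then stays constant, however
close to $\pi/2$ it is. Gilbert and Nocedal \cite{GN92} report this jamming in
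computations. Nemirovski and Yudin \cite{NY83} constructed strongly convex functions on
which the method is no better than steepest descent. The best results we know for
strongly convex functions are those of Das Gupta, Freund, Sun and Taylor \cite{DFST}.
They bound the reduction of the error at iteration $k$ by a factor that tends to one as
$k$ grows, and they compute unfavourable instances for the first few iterations.
Polynomial complexity bounds are available for methods modified by restarts or by
accelerated steps \cite{CR22,KV24}. For the original method it has, to our knowledge,
remained open whether convergence is linear on strongly convex functions, and whether
the complexity is polynomial on convex or nonconvex ones.

We answer these questions in the negative, and we give matching upper and lower bounds.
The table shows the worst-case number of iterations, with the usual upper bounds for
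steepest descent \cite{Nest04} for comparison. Here $\Delta$ is the initial optimality
gap, $R$ the radius of the initial level set and $\kappa$ the condition number.

\begin{center}
\begin{tabular}{llll}
\hline
objective & stopping test & steepest descent & Fletcher--Reeves\\
\hline
strongly convex & $f-f_*\le\epsilon\Delta$ & $O(\kappa\log(1/\epsilon))$
  & $\epsilon^{-(\sqrt\kappa-1)+o(1)}$\\
convex & $f-f_*\le\epsilon$ & $O(LR^2/\epsilon)$ & $\exp(\Theta(LR^2/\epsilon))$\\
nonconvex & $\|\nabla f\|\le\epsilon$ & $O(L\Delta/\epsilon^2)$
  & $\exp(\Theta(L\Delta/\epsilon^2))$\\
\hline
\end{tabular}
\end{center}

\noindent
When $\kappa=4$, for instance, the error of the Fletcher--Reeves method may decay almost
as slowly as $1/k$.

Our lower bounds use the technique by which Cartis, Gould and Toint \cite{CGT10,CGT17}
proved sharp bounds for steepest descent and second-order methods. One first writes down
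iterates, function values and derivatives that the method would accept, and only then
obtains an objective by Hermite interpolation. Their examples are built from univariate
functions, so that only consecutive iterates interact. Our iterates wind around the
minimizer and the interpolant has to be convex, so every pair of iterates must be
examined. We use the convex interpolation theorem of \cite{THG17,ALM18} for this purpose.

The mechanism is a perturbation of Powell's observation. On a quadratic, an exact step
achieves one half of the decrease predicted by the linear model, and this is what keeps
the angle constant. If the curvature is concentrated at the beginning of each step, the
fraction is smaller, and the angle tends to $\pi/2$.

Section~2 describes the method, the objectives and the interpolation theorem. Section~3
constructs the examples. Section~4 proves the upper bounds and compares them with the
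examples, and Section~5 concludes.

\medskip\noindent{\bf Notation.} We work in a real Hilbert space $\calH$, which may be
finite-dimensional, with inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$. We write
$f_k=f(x_k)$, $g_k=\nabla f(x_k)$ and $f_*=\inf f$. A double subscript on a vector
denotes a difference, as in $x_{jk}=x_j-x_k$ and $g_{jk}=g_j-g_k$. The imaginary unit is
$\iu$.

\section{The method and three classes of objectives}

Given $x_0$, the Fletcher--Reeves method sets $d_0=-g_0$ and, as long as $g_k\ne0$,
\begin{equation}\label{FR}
x_{k+1}=x_k+\tau_kd_k,\qquad
d_{k+1}=-g_{k+1}+\frac{\|g_{k+1}\|^2}{\|g_k\|^2}\,d_k .
\end{equation}
The linesearch is exact: $\tau_k$ is the first local minimizer, or a global minimizer,
of $f(x_k+\tau d_k)$ over $\tau\ge0$, which we assume to exist. The two choices agree in
all our examples. We count iterations, each of which requires at least one evaluation of
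the gradient. The objective satisfies one of the following assumptions.

\begin{description}
\item[\fbox{A.1}] $f$ is bounded below and its gradient is Lipschitz continuous with
constant $L$.
\item[\fbox{A.2}] A.1 holds, $f$ is convex and has a minimizer $x_*$, and
$\|x-x_*\|\le R$ whenever $f(x)\le f(x_0)$.
\item[\fbox{A.3}] A.1 holds and $f-\half\mu\|\cdot\|^2$ is convex, where $0<\mu<L$.
\end{description}

\noindent
Under A.3 we denote the minimizer by $x_*$ and put
\begin{equation}\label{bdef}
\kappa=\frac L\mu,\qquad b=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
\end{equation}
Multiplying $f$ by a positive constant does not change the iterates. When constructing
examples for a given $\kappa$, we may therefore assume that $\mu L=1$.

\subsection{Properties of the iterates}

It is convenient to rescale the directions and stepsizes by setting
\[
p_k=-\frac{d_k}{\|g_k\|^2},\qquad t_k=\|p_k\|^2,\qquad \alpha_k=\tau_k\|g_k\|^2,
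\]
so that $x_{k+1}=x_k-\alpha_kp_k$. The following facts are classical
\cite{Zout70,Powe84}.

\begin{lemma}\label{basic}
Suppose that A.1 holds. Then, until termination,
\begin{equation}\label{pk}
p_k=\sum_{j=0}^k\frac{g_j}{\|g_j\|^2},\qquad
\ip{g_k}{p_k}=1,\qquad \ip{g_{k+1}}{p_k}=0,\qquad
t_k=\sum_{j=0}^k\frac1{\|g_j\|^2},
\end{equation}
and
\begin{equation}\label{decr}
f_k-f_{k+1}\ge\frac1{2Lt_k}.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $p_k$ is a restatement of \eqref{FR}. Suppose that $\ip{g_k}{p_k}=1$, as
is the case for $k=0$. The derivative of $\alpha\mapsto f(x_k-\alpha p_k)$ is then at
most $-1+Lt_k\alpha$. This function thus decreases on $[0,1/(Lt_k)]$, by at least
$1/(2Lt_k)$, which gives \eqref{decr} and $\ip{g_{k+1}}{p_k}=0$. It follows that
$\ip{g_{k+1}}{p_{k+1}}=1$ and $t_{k+1}=t_k+\|g_{k+1}\|^{-2}$.
\end{proof}

\noindent
Note that the cosine of the angle between $d_k$ and $-g_k$ is $c_k^{-1/2}$, where
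$c_k=t_k\|g_k\|^2$.

\subsection{Hermite interpolation by strongly convex functions}

Given a family of triples $(x_k,f_k,g_k)\in\calH\times\R\times\calH$, we define the error
of the trapezoidal rule between two of its members,
\begin{equation}\label{Edef}
E_{jk}=f_j-f_k-\half\ip{g_j+g_k}{x_{jk}}.
\end{equation}
This error vanishes for data taken from a quadratic. We use the following result, proved
for finite families in \cite{THG17} and for arbitrary families in a Hilbert space in
\cite{ALM18}.

\begin{theorem}\label{interp}
There is a function satisfying A.3 with $f(x_k)=f_k$ and $\nabla f(x_k)=g_k$ for all $k$
if and only if, for all $j$ and $k$,
\begin{equation}\label{cond}
|E_{jk}|\le\frac b2\ip{g_{jk}}{x_{jk}}
 -\frac{\|g_{jk}-\sqrt{\mu L}\,x_{jk}\|^2}{2(L-\mu)}.
\end{equation}
\end{theorem}

\noindent
In its usual form, the theorem says that data can be interpolated by a convex function
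with $K$-Lipschitz gradient if and only if
$f_j\ge f_k+\ip{g_k}{x_{jk}}+\|g_{jk}\|^2/(2K)$ for all $j,k$. Apply this with $K=L-\mu$
to the data of $f-\half\mu\|\cdot\|^2$. The two orderings of a pair give
\[
2(L-\mu)|E_{jk}|\le\ip{g_{jk}-\mu x_{jk}}{Lx_{jk}-g_{jk}}
=(\sqrt L-\sqrt\mu)^2\ip{g_{jk}}{x_{jk}}-\|g_{jk}-\sqrt{\mu L}\,x_{jk}\|^2,
\]
which is \eqref{cond}. In particular, when $\mu L=1$, condition \eqref{cond} holds if,
for some $\zeta\ge0$,
\begin{equation}\label{suff}
\|g_{jk}-x_{jk}\|\le\zeta\|x_{jk}\|
\quad\text{and}\quad
|E_{jk}|\le\frac12\Big[b(1-\zeta)-\frac{\zeta^2}{L-\mu}\Big]\|x_{jk}\|^2 .
\end{equation}
We always include in our data the triple $(x_\infty,f_\infty,g_\infty)=(0,0,0)$. The
interpolant then has $x_*=0$ and $f_*=0$.

\section{Examples of slow convergence}

\subsection{Runs with prescribed angles}\label{general}

We begin with a family of runs in which the numbers $c_k$ are chosen in advance. Let
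$\nu$ be a probability measure with compact support in $(0,\infty)$ and mean one. Let
$\calH$ be the space of complex-valued functions of $\lambda$ that are square-integrable
for $\nu$, with the real inner product $\ip xy=\mathrm{Re}\int x\bar y\,d\nu$. We write
$\lambda x$ for the function $\lambda\mapsto\lambda x(\lambda)$.

Choose numbers $c_0=1,c_1,c_2,\dots$ with increments $a_k=c_{k+1}-c_k\in(0,1]$, such that
\[
v_k(\lambda)=\sqrt{\lambda c_k-\tfrac14(1+\lambda)^2}\qquad(k\ge1)
\]
is real and positive on the support of $\nu$. Let $g_0$ and $u_0$ be the constant
function $1$. For $k\ge1$, define $g_k$ and then $u_k$ by
\begin{equation}\label{gu}
g_k=\Big(\frac{1-\lambda}2+\iu v_k\Big)u_{k-1}=\Big(\frac{1+\lambda}2+\iu v_k\Big)u_k .
\end{equation}
The vector $-u_k$ will be the $k$-th step.

\begin{lemma}\label{run}
The modulus $|u_k(\lambda)|$ is independent of $\lambda$ and decreases with $k$, and
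$|g_k(\lambda)|^2=\lambda\|g_k\|^2$ for $k\ge1$. For $k\ge0$,
\begin{equation}\label{norms}
\|g_k\|^2=c_k\|u_k\|^2,\qquad
\|g_k\|^2-\|g_{k+1}\|^2=(1-a_k)\|u_k\|^2,
\end{equation}
\begin{equation}\label{orth}
\ip{g_k}{u_k}=\|u_k\|^2,\qquad \ip{g_{k+1}}{u_k}=0 .
\end{equation}
If $x_{k+1}=x_k-u_k$ and $f$ is a strictly convex differentiable function with
$\nabla f(x_k)=g_k$ for $k\le N$, then the Fletcher--Reeves method started at $x_0$
generates $x_1,\dots,x_N$.
\end{lemma}

\begin{proof}
Let $k\ge1$, and write \eqref{gu} as $g_k=Bu_{k-1}=Au_k$. Then $A-B=\lambda$,
$|A|^2=\lambda c_k$ and $|B|^2=\lambda(c_k-1)$. Hence $|u_k|^2=(1-1/c_k)|u_{k-1}|^2$.
Since $\nu$ has mean one, we also have
$\|g_k\|^2=c_k\|u_k\|^2=(c_k-1)\|u_{k-1}\|^2$, and the real parts of $A$ and $B$ have
means $1$ and $0$. This proves all the statements up to \eqref{orth}. Moreover,
\[
\frac{u_k}{\|u_k\|^2}-\frac{u_{k-1}}{\|u_{k-1}\|^2}
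=\frac{g_k}{\|g_k\|^2}\Big(\frac{c_k}A-\frac{c_k-1}B\Big)
=\frac{g_k}{\|g_k\|^2}\,\frac{\bar A-\bar B}\lambda=\frac{g_k}{\|g_k\|^2}.
\]
Thus $u_k/\|u_k\|^2$ is the vector $p_k$ of \eqref{pk}. By \eqref{orth} and strict
convexity, $x_k-u_k$ is the unique minimizer of $f$ on the line through $x_k$ along
$p_k$.
\end{proof}

We next choose the iterates, in such a way that $g_k$ is close to the gradient
$\lambda x_k$ of the quadratic $Q(x)=\half\ip{\lambda x}x$. For $k\ge1$, put
\[
\omega_k=v_{k+1}-v_k=\frac{\lambda a_k}{v_k+v_{k+1}},\qquad
w_k=\frac{-\iu\omega_k}{\lambda-\iu\omega_k}=1-\frac\lambda{\lambda-\iu\omega_k},
\]
and observe that
\begin{equation}\label{wbounds}
g_k-g_{k+1}=(\lambda-\iu\omega_k)u_k,\qquad
|w_k|\le\frac{\omega_k}\lambda,\qquad
|w_{k+1}-w_k|\le\frac{|\omega_{k+1}-\omega_k|}\lambda .
\end{equation}
In our examples the sequence $\omega_k$ has bounded variation, uniformly in $\lambda$.
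Since $\|g_k\|$ does not increase, we may define
\begin{equation}\label{xdef}
\xi_k=w_kg_k+\sum_{\ell>k}(w_\ell-w_{\ell-1})g_\ell,\qquad
x_k=\frac{g_k-\xi_k}\lambda\qquad(k\ge1),
\end{equation}
together with $x_0=x_1+u_0$ and $\xi_\infty=0$. Then, for $k\ge1$,
\begin{equation}\label{dxi}
g_k=\lambda x_k+\xi_k,\qquad
\xi_k-\xi_{k+1}=w_k(g_k-g_{k+1})=-\iu\omega_ku_k,\qquad
x_k-x_{k+1}=u_k .
\end{equation}
It remains to choose $\nu$, the numbers $c_k$ and the function values so that
\eqref{cond} holds.

\subsection{An example in the plane}

Let $\nu$ be the unit mass at $\lambda=1$, so that $\calH=\C=\R^2$. For some
$a\in(0,\half]$, take
\[
c_k=1+ak,\qquad f_k=\half|g_k|^2 .
\]
Then $v_k=\sqrt{ak}$, and $\omega_k=\sqrt a\,(\sqrt{k+1}-\sqrt k)$ decreases to zero.
With $v_0=0$, the relations \eqref{wbounds}--\eqref{dxi} also hold for $k=0$. By
\eqref{norms},
\begin{equation}\label{ratio}
\frac{|g_{k+1}|^2}{|g_k|^2}=1-\frac{1-a}{c_k}=\frac{a(k+1)}{1+ak}\le\frac{k+1}{k+2}.
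\end{equation}

\begin{lemma}\label{plane-l}
For all $0\le j<k$, we have $|g_{jk}-x_{jk}|\le9\sqrt a\,|g_{jk}|$ and
$|E_{jk}|\le63\sqrt a\,|g_{jk}|^2$.
\end{lemma}

\begin{proof}
Let $\rho=|g_k|/|g_j|$. Summation by parts in \eqref{dxi} gives
\[
g_{jk}-x_{jk}=\xi_{jk}=w_jg_{jk}+\sum_{\ell=j+1}^{k-1}(w_\ell-w_{\ell-1})g_{\ell k},
\]
so that $|\xi_{jk}|\le\omega_j|g_{jk}|+2|g_j|(\omega_j-\omega_k)$. The sequence
$(\ell+1)^2\omega_\ell$ is increasing, and so \eqref{ratio} implies that
$\omega_k/\omega_j\ge\rho^4\ge1-4(1-\rho)$. As $|g_j|(1-\rho)\le|g_{jk}|$, we obtain
\begin{equation}\label{xi9}
|\xi_{jk}|\le9\,\omega_j|g_{jk}| .
\end{equation}
Since $\omega_j\le\sqrt a$, this proves the first bound.

We now show that
\begin{equation}\label{sep}
|g_{jk}|\ge\frac{|g_j|}{7\sqrt{c_j}} .
\end{equation}
The argument $\phi_\ell$ of $g_{\ell+1}/g_\ell=\iu v_{\ell+1}/(1+\iu v_\ell)$ lies in
$(0,\pi/2]$ and has $\sin\phi_\ell=c_\ell^{-1/2}$. Hence
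$\phi_\ell\le\pi/(2\sqrt{c_j})$ for $\ell\ge j$. If $k-j\le\sqrt{c_j}$, the angle between
$g_j$ and $g_k$ therefore lies in $[\phi_j,\pi/2]$, and
$|g_{jk}|\ge|g_j|\sin\phi_j=|g_j|/\sqrt{c_j}$. If $k-j>\sqrt{c_j}$, consider the first
$\lceil\sqrt{c_j}\rceil$ indices $\ell\ge j$. Each has $c_\ell\le\frac32c_j$, and thus
$(1-a)/c_\ell\ge1/(3c_j)$. By \eqref{ratio}, $\rho\le\exp(-1/(6\sqrt{c_j}))$, which gives
$1-\rho\ge1/(7\sqrt{c_j})$. This proves \eqref{sep}.

Finally, our choice of $f_k$ gives $E_{jk}=\half\ip{g_j+g_k}{\xi_{jk}}$. From
\eqref{xi9}, \eqref{sep} and $\omega_j\sqrt{c_j}\le\sqrt a$, we deduce that
\[
|E_{jk}|\le|g_j|\,|\xi_{jk}|\le63\,\omega_j\sqrt{c_j}\,|g_{jk}|^2
\le63\sqrt a\,|g_{jk}|^2.\qedhere
\]
\end{proof}

Given $\kappa>1$, the lemma shows that \eqref{suff} holds for all pairs, with
$\zeta=O(\sqrt a)$, once $a$ is small enough. The pairs with $k=\infty$ are included by
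passing to the limit, because $g_k$, $x_k$ and $f_k$ tend to zero. Theorem~\ref{interp}
then provides an objective, and Lemma~\ref{run} identifies the iterates. Taking $a=1/r$
in \eqref{ratio}, we have proved the following.

\begin{theorem}\label{plane-t}
For every $\kappa>1$ and every sufficiently large integer $r$, there are a function
$f:\R^2\to\R$ satisfying A.3 with $L/\mu=\kappa$ and a starting point for which the
Fletcher--Reeves iterates satisfy
\[
f_k-f_*=\frac12\binom{k+r-1}{k}^{-1}\sim\frac{(r-1)!}{2\,k^{r-1}} .
\]
In particular, the convergence is not linear, even in the sense of R-rates.
\end{theorem}

\subsection{Separating the revolutions}\label{band}

In the plane, successive revolutions of the iterates pass close to each other, and this
is why the preceding argument needs a small $a$. We now separate them by giving $\nu$ a
density. The components of $x_k$ then rotate at slightly different speeds, and iterates
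that are many revolutions apart are nearly orthogonal.

Fix $a\in(0,1]$. For $\eta\in(0,\frac14]$ and an integer $n\ge2$, let $\nu$ be the
uniform distribution on $[1-\eta,1+\eta]$, let $k_*=n^2$, and choose
\begin{equation}\label{incr}
a_0=\eta,\qquad a_k=1/n\quad(1\le k<k_*),\qquad a_k=a\quad(k\ge k_*).
\end{equation}
The first $k_*$ iterations take the method gently from its steepest-descent start to a
state in which $c_{k_*}\ge n$. We have $v_1^2\ge\eta/2$, so the construction of
Section~\ref{general} applies. The sequence $\omega_k$ decreases for $1\le k<k_*$, and
it decreases to zero for $k\ge k_*$. Its terms and its total variation are therefore at
most
\[
\delta_n=\max_\lambda\,(\omega_1+2\omega_{k_*})=O\big(n^{-1}\eta^{-1/2}+n^{-1/2}\big).
\]
By \eqref{wbounds}--\eqref{dxi},
\begin{equation}\label{xismall}
\|\xi_k\|\le3\delta_n\|g_k\|,\qquad
\|\xi_k-\xi_{k+1}\|\le\delta_n\|u_k\|\qquad(k\ge1).
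\end{equation}

We leave some freedom in the function values. Let $\beta_1,\beta_2\in[0,1]$. We call
values $f_k$, defined for all $k\ge0$ or for $0\le k\le N$, \emph{admissible} if, whenever
the terms are defined,
\begin{align}
f_k-f_{k+1}&=\half(1-a_k)\|u_k\|^2 &&(k<k_*),\label{V1}\\
\big|f_k-f_{k+1}-\half\|u_k\|^2\big|&\le\half\beta_1\|u_k\|^2 &&(k\ge k_*),\label{V2}\\
\big|f_k-\half\|g_k\|^2\big|&\le\half\beta_2\|g_k\|^2 &&(k\ge0).\label{V3}
\end{align}

\begin{lemma}\label{pairs}
Given $a$, $\beta_1$, $\beta_2$ and $\zeta>0$, one can choose $\eta$ and $n$ so that
$\|x_k\|\le2$ for all $k$ and so that, for all admissible values and all pairs
$0\le j<k\le\infty$ in their range,
\begin{equation}\label{pairbounds}
\|g_{jk}-x_{jk}\|\le\zeta\|x_{jk}\|,\qquad
|E_{jk}|\le\frac12\Big(\max\Big\{\frac{\beta_1}{k-j},\beta_2\Big\}+\zeta\Big)\|x_{jk}\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
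We first treat $j=0$, assuming that $n$ is so large that $\delta_n\le\frac16$. Since
$\|g_1\|^2=\eta$, we have $\|g_k\|\le\sqrt\eta$, $\|x_k\|\le2\sqrt\eta$ and
$|f_k|\le\eta$ for $1\le k\le\infty$. Moreover, $g_0=1$, $x_0=1+x_1$ and
$f_0=f_1+\half(1-\eta)$. Thus $\|x_k\|\le2$ for all $k$, the vectors $x_{0k}$ and
$g_{0k}$ are within $O(\sqrt\eta)$ of the unit vector $1$, and $E_{0k}=O(\sqrt\eta)$, with
absolute constants. We fix $\eta\le\zeta/2$ so small that \eqref{pairbounds} holds for
$j=0$.

For $j\ge1$, we have $\|g_{jk}-x_{jk}\|\le\eta\|x_{jk}\|+\|\xi_{jk}\|$. Suppose that no
large $n$ is suitable. Then there are a sequence $n\to\infty$ and, for each of its terms,
admissible values and a pair $1\le j<k\le\infty$ violating \eqref{pairbounds}. We reach a
contradiction by proving that, along a subsequence,
\begin{equation}\label{goal}
\|\xi_{jk}\|=o(\|x_{jk}\|),\qquad
|E_{jk}|\le\frac12\Big(\max\Big\{\frac{\beta_1}{m},\beta_2\Big\}+o(1)\Big)\|x_{jk}\|^2,
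\end{equation}
where $m=k-j$. All $o(\cdot)$ terms refer to this limit and are uniform in $\lambda$. Put
\[
\rho=\frac{\|g_k\|}{\|g_j\|},\qquad \Theta=\sum_{\ell=j}^{k-1}c_\ell^{-1/2},\qquad
\Phi(\lambda)=\arg\frac{g_k(\lambda)}{g_j(\lambda)},
\]
with $\Phi=0$ if $k=\infty$. We may assume that $\rho$, $\Theta$ and $c_j$ have limits in
$[0,\infty]$. We need two estimates.

\emph{An estimate for distant pairs.} By Lemma~\ref{run}, \eqref{xdef} and
\eqref{xismall},
\begin{equation}\label{dist}
\|x_{jk}\|^2=\|g_j\|^2\Big(\int\frac{1+\rho^2-2\rho\cos\Phi}\lambda\,d\nu+o(1)\Big),
\qquad \|\xi_{jk}\|=o(\|g_j\|),
\end{equation}
and $Q(x_\ell)=(\half+o(1))\|g_\ell\|^2$ for $\ell=j,k$. Since the trapezoidal rule is
exact for $Q$,
\[
E_{jk}=\big(f_j-Q(x_j)\big)-\big(f_k-Q(x_k)\big)-\half\ip{\xi_j+\xi_k}{x_{jk}} .
\]
Hence \eqref{V3} gives $|E_{jk}|\le\half\|g_j\|^2\big(\beta_2(1+\rho^2)+o(1)\big)$. As
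$\int\lambda^{-1}d\nu\ge1$, we conclude that \eqref{goal} holds whenever
\begin{equation}\label{decor}
\rho\int\frac{\cos\Phi}\lambda\,d\nu\to0 .
\end{equation}

\emph{An estimate for close pairs.} Let $k$ be finite. By \eqref{orth},
$\|u_\ell\|^2=\ip{g_\ell+g_{\ell+1}}{u_\ell}$. Using again that the trapezoidal rule is
exact for $Q$, we find that
\[
E_{jk}=\sum_{\ell=j}^{k-1}\Big(f_\ell-f_{\ell+1}-\half\|u_\ell\|^2\Big)
+\frac12\sum_{\ell=j}^{k-1}\ip{\xi_\ell-\xi_j+\xi_{\ell+1}-\xi_k}{u_\ell}.
\]
By \eqref{xismall}, any two of $\xi_j,\dots,\xi_k$ differ by at most
$\delta_nm\|u_j\|$. With \eqref{V1} and \eqref{V2}, this yields
\begin{equation}\label{near}
\|\xi_{jk}\|=o(m\|u_j\|),\qquad
|E_{jk}|\le\Big(\frac{\beta_1}{2m}+o(1)\Big)m^2\|u_j\|^2,
\end{equation}
where $\beta_1$ may be replaced by zero if $k\le k_*$.

If $\rho\to0$, then \eqref{decor} holds. We therefore assume that $\rho$ has a positive
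limit, so that $k$ is finite. By \eqref{norms},
$\rho^2=\prod_{\ell=j}^{k-1}(1-(1-a_\ell)/c_\ell)$, and it follows that
\begin{equation}\label{bddsum}
\sum_{j\le\ell<\min(k,k_*)}c_\ell^{-1}=O(1).
\end{equation}

Suppose first that $c_j$ is bounded. Then $j=O(n)$, and $c_\ell\le c_j+1$ for
$j\le\ell\le j+n$. Thus \eqref{bddsum} forces $m$ to be bounded, and $k\le k_*$. By
\eqref{near}, $\|\xi_{jk}\|=o(\|u_j\|)$ and $E_{jk}=o(\|u_j\|^2)$. On the other hand,
\[
\|g_{jk}\|\ge\|g_j\|-\|g_{j+1}\|\ge\frac{1-a_j}{2\sqrt{c_j}}\,\|u_j\| .
\]
As $\lambda x_{jk}=g_{jk}-\xi_{jk}$, the ratio $\|x_{jk}\|/\|u_j\|$ is bounded away from
zero, and \eqref{goal} follows.

Suppose now that $c_j\to\infty$. For $\ell\ge j$, both $v_\ell$ and $v_{\ell+1}$ equal
$\sqrt{\lambda c_\ell}\,(1+O(1/c_\ell))$, and \eqref{gu} gives
\[
\arg\frac{g_{\ell+1}}{g_\ell}
=\arctan\frac{1+\lambda}{2v_\ell}-\arctan\frac{1-\lambda}{2v_{\ell+1}}
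=\sqrt{\frac\lambda{c_\ell}}+O(c_\ell^{-3/2}).
\]
The error terms with $\ell<k_*$ add up to $O(c_j^{-1/2})$, by \eqref{bddsum}. Those with
$\ell\ge k_*$ add up to $O(n^{-1/2})$, because $c_\ell\ge n+a(\ell-k_*)$ and $a$ is
fixed. Therefore, modulo $2\pi$,
\begin{equation}\label{phase}
\Phi(\lambda)=\Theta\sqrt\lambda+o(1).
\end{equation}
Three cases remain.
\begin{itemize}
\item If $\Theta\to\infty$, then \eqref{decor} follows from \eqref{phase} and the
Riemann--Lebesgue lemma.
\item If $\Theta\to\Theta_\infty\in(0,\infty)$, then $\sqrt{c_k}-\sqrt{c_j}\le\Theta/2$ is
bounded. Hence $m\sim\Theta_\infty\sqrt{c_j}\to\infty$, $\rho\to1$ and
$m\|u_j\|\sim\Theta_\infty\|g_j\|$. By \eqref{near}, $\|\xi_{jk}\|=o(\|g_j\|)$ and
$E_{jk}=o(\|g_j\|^2)$. By \eqref{dist} and \eqref{phase}, $\|x_{jk}\|^2/\|g_j\|^2$ tends
to $2\int\lambda^{-1}(1-\cos(\Theta_\infty\sqrt\lambda))\,d\nu$, which is positive because
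$\nu$ has a density. Thus \eqref{goal} holds.
\item If $\Theta\to0$, we use that $u_\ell/u_{\ell-1}=1+O(c_\ell^{-1/2})$, by \eqref{gu}.
This gives $u_\ell=(1+o(1))u_j$ for $j\le\ell<k$. Hence $\|x_{jk}\|\sim m\|u_j\|$, and
\eqref{goal} follows from \eqref{near}.\qedhere
\end{itemize}
\end{proof}

\subsection{Polynomially slow convergence}

Let $\kappa>1$, $\mu L=1$ and $\gamma>1/(\sqrt\kappa-1)$. Define
\[
\beta=\frac1{1+2\gamma},\qquad a=\frac{2\beta}{1+\beta},
\]
so that $\beta<b$, $(1+\beta)(1-a)=1-\beta$ and $(1-a)/a=\gamma$. In the construction of
Section~\ref{band}, choose
\[
f_k=\half\|g_k\|^2+\half\beta\|g_{\max(k,k_*)}\|^2 .
\]
By \eqref{norms}, these values satisfy \eqref{V1}, and
$f_k-f_{k+1}=\half(1-\beta)\|u_k\|^2$ for $k\ge k_*$. They are therefore admissible with
$\beta_1=\beta_2=\beta$. Since $\beta<b$, we may take $\zeta$ so small that
$\beta+\zeta\le b(1-\zeta)-\zeta^2/(L-\mu)$. Lemma~\ref{pairs} then gives \eqref{suff}
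for all pairs, and Theorem~\ref{interp} and Lemma~\ref{run} apply. For $k\ge k_*$,
\[
\frac{f_{k+1}}{f_k}=1-\frac{1-a}{c_k}=1-\frac\gamma k+O(k^{-2}).
\]
We have thus established the following result.

\begin{theorem}\label{poly-t}
For every $\kappa>1$ and every $\gamma>1/(\sqrt\kappa-1)$, there are a function $f$ on a
separable Hilbert space, satisfying A.3 with $L/\mu=\kappa$, and a starting point for
which the Fletcher--Reeves iterates satisfy $f_k-f_*\sim Ck^{-\gamma}$ for some $C>0$.
\end{theorem}

\noindent
Only finitely many dimensions are needed for any given number of iterations. Indeed, the
restriction of $f$ to the span of $x_0,g_0,\dots,g_N$ satisfies A.3, has the same
minimizer and produces the same iterates $x_0,\dots,x_N$. The same remark applies to the
next example.

\subsection{Exponentially long plateaus}

We finally take $a=1$, so that the gradient norm stops decreasing at iteration $k_*$.
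Apply Lemma~\ref{pairs} with $\beta_1=1$, $\beta_2=\half$ and $\zeta=\frac1{10}$. This
fixes $\eta$ and $n$, and hence also $k_*$ and $G=\|g_{k_*}\|\in(0,\half]$, as absolute
constants. Let $M\ge9$ be so large that $N=\lfloor e^{M/4}\rfloor>k_*$, and define
\[
f_k=\half\|g_k\|^2+\tfrac14G^2\quad(k\le k_*),\qquad
f_{k+1}=f_k-\frac2M\|u_k\|^2\quad(k_*\le k<N).
\]
For $k\ge k_*$ we have $\|g_k\|=G$ and $\|u_k\|^2=G^2/c_k\le G^2/(2+k-k_*)$. Therefore
\[
f_{k_*}-f_N\le\frac{2G^2}M\log N\le\half G^2 .
\]
Thus $f_k\in[\frac14G^2,\frac34G^2]$ for $k_*\le k\le N$, and the values are admissible.

We verify \eqref{cond} for $L=M$ and $\mu=1/M$, in which case
$b=(M-1)/(M+1)\ge\frac45$. If $k-j\ge2$, Lemma~\ref{pairs} gives
$|E_{jk}|\le\frac3{10}\|x_{jk}\|^2$, and \eqref{suff} holds. If $k=j+1$, then
$x_{jk}=u_j$ and $\ip{g_{jk}}{x_{jk}}=\|u_j\|^2$, so the right-hand side of \eqref{cond}
is at least
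\[
\frac12\Big(b-\frac{\zeta^2}{M-1/M}\Big)\|u_j\|^2
\ge\Big(\frac12-\frac3{2M}\Big)\|u_j\|^2 .
\]
The left-hand side is $\half a_j\|u_j\|^2\le\frac14\|u_j\|^2$ if $j<k_*$, and it is
$(\half-2/M)\|u_j\|^2$ otherwise. Hence \eqref{cond} holds in all cases.

To the resulting interpolant we add one half of the squared distance to the ball
$\{\|x\|\le2\}$. This term is convex, has a $1$-Lipschitz gradient, and does not alter
the data. Since $f_0\le1$, it confines the initial level set to the ball of radius $4$.

\begin{theorem}\label{exp-t}
There are absolute constants $G>0$ and $M_0$ with the following property. For every
$M\ge M_0$, there are a strictly convex function $f$ and a starting point satisfying A.2
with $L=M+1$, $R=4$ and $f_0-f_*\le1$, for which the Fletcher--Reeves iterates satisfy
\[
\|g_k\|\ge G\quad\text{and}\quad f_k-f_*\ge\tfrac14G^2
\qquad\text{for all }k\le e^{M/4}.
\]
\end{theorem}

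\section{Complexity and suboptimality of the method}

We now show that the examples of Section~3 are essentially the worst possible. We write
$\Delta_k=f_k-f_*$.

\subsection{Strongly convex objectives}

Combining \eqref{decr} with $\|g_k\|^2\ge2\mu\Delta_k$ leads to an exponent of order
$1/\kappa$ only. To obtain the correct one, we follow the inner product of $x_k-x_*$ with
the weighted sum of gradients $p_k$. A similar device appears in the analysis of
Nemirovski's conjugate gradient method \cite{NY83}.

\begin{lemma}\label{upper-l}
Suppose that A.3 holds, and let $q=\sqrt\kappa-1$. Then, for $k\ge1$,
\begin{equation}\label{upper}
\Delta_k\le\Delta_0\Big(\frac{30\,\kappa}{q\,k}\Big)^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x_*=0$ and $\Delta_k>0$. Condition \eqref{cond} is necessary, and it
implies that $|E|\le\half b\ip{g-g'}{x-x'}$ for the error $E$ of \eqref{Edef} between any
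two points $x$ and $x'$ with gradients $g$ and $g'$. We apply this to the pairs
$(x_j,x_*)$ and $(x_j,x_{j+1})$. For the second pair, \eqref{pk} shows that
$\ip{g_j\pm g_{j+1}}{x_j-x_{j+1}}=\alpha_j$. Using \eqref{bdef}, we obtain
\begin{equation}\label{two}
\ip{g_j}{x_j}\ge\frac{\sqrt\kappa+1}{\sqrt\kappa}\,\Delta_j,\qquad
\alpha_j\le(\sqrt\kappa+1)(\Delta_j-\Delta_{j+1}).
\end{equation}
Define
\[
y_k=2Lt_k\Delta_k,\qquad D_k=2L\sum_{j<k}t_j(\Delta_j-\Delta_{j+1}).
\]
Then $D_k\ge k$ by \eqref{decr}. Since $\|g_j\|^{-2}=t_j-t_{j-1}$, with $t_{-1}=0$,
summation by parts gives $2L\sum_{j\le k}\Delta_j\|g_j\|^{-2}=y_k+D_k$. The recurrences
for $x_k$ and $p_k$ imply that
\[
\ip{x_k}{p_k}=\sum_{j\le k}\frac{\ip{g_j}{x_j}}{\|g_j\|^2}-\sum_{j<k}\alpha_jt_j .
\]
Inserting \eqref{two}, we deduce that
\[
2L\ip{x_k}{p_k}\ge\frac{\sqrt\kappa+1}{\sqrt\kappa}(y_k+D_k)-(\sqrt\kappa+1)D_k
=\frac{\sqrt\kappa+1}{\sqrt\kappa}\,(y_k-qD_k).
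\]
On the other hand, $\|x_k\|^2\le2\Delta_k/\mu$, so that
$2L\ip{x_k}{p_k}\le2\sqrt{\kappa y_k}$. Hence $y_k\le qD_k+2\sqrt{\kappa y_k}$, and
therefore
\[
\sqrt{y_k}\le2\sqrt\kappa+\sqrt{qD_k}.
\]
This bound holds in the same way at every index $j\le k$. Consequently, for $j<k$,
\[
\log\frac{\Delta_j}{\Delta_{j+1}}\ge\frac{\Delta_j-\Delta_{j+1}}{\Delta_j}
=\frac{D_{j+1}-D_j}{y_j}
\ge\int_{D_j}^{D_{j+1}}\frac{dD}{(2\sqrt\kappa+\sqrt{qD})^2}.
\]
Summing over $j<k$, and writing $s=\sqrt{qk/(4\kappa)}$, we conclude that
\[
\log\frac{\Delta_0}{\Delta_k}\ge\int_0^k\frac{dD}{(2\sqrt\kappa+\sqrt{qD})^2}
=\frac2q\Big(\log(1+s)-\frac s{1+s}\Big)\ge\frac2q\log\frac se .
\]
This gives \eqref{upper}, because $4e^2<30$.
\end{proof}

Let $N_\kappa(\epsilon)$ be the largest number of iterations needed to achieve
$\Delta_k\le\epsilon\Delta_0$, over all finite dimensions, all starting points and all
functions satisfying A.3 with $L/\mu=\kappa$.

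\begin{theorem}\label{main-sc}
For every $\kappa>1$,
\[
N_\kappa(\epsilon)\le
\Big\lceil\frac{30\,\kappa}{\sqrt\kappa-1}\,\epsilon^{-(\sqrt\kappa-1)}\Big\rceil
\qquad\text{and}\qquad
\lim_{\epsilon\to0}\frac{\log N_\kappa(\epsilon)}{\log(1/\epsilon)}=\sqrt\kappa-1 .
\]
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{upper-l}. Theorem~\ref{poly-t} and the remark after it
show that, for every $\gamma>1/(\sqrt\kappa-1)$, we have
$N_\kappa(\epsilon)\ge C\epsilon^{-1/\gamma}$ for small $\epsilon$, with $C>0$ depending
only on $\kappa$ and $\gamma$.
\end{proof}

\noindent
Optimal first-order methods need $O(\sqrt\kappa\log(1/\epsilon))$ iterations for this
task \cite{Nest04}. For the Fletcher--Reeves method, a quantity of this order is the
\emph{logarithm} of the worst-case number of iterations.

\subsection{Convex and nonconvex objectives}

Let $N_1$ be the largest number of iterations needed to achieve $\|g_k\|\le\epsilon$
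under A.1, with $\Delta_0\le\Delta$. Let $N_2$ be the largest number needed to achieve
$\Delta_k\le\epsilon$ under A.2. In both cases, all finite dimensions are allowed. The
upper bounds below come from counting iterations in Zoutendijk's proof \cite{Zout70}.
What is new is that their exponential form cannot be improved.

\begin{theorem}\label{main-exp}
There is an absolute constant $\theta>0$ such that
\[
\theta\,\frac{L\Delta}{\epsilon^2}\le\log N_1\le2\,\frac{L\Delta}{\epsilon^2}
\qquad\text{and}\qquad
\theta\,\frac{LR^2}{\epsilon}\le\log N_2\le2\,\frac{LR^2}{\epsilon},
\]
whenever $L\Delta/\epsilon^2$, respectively $LR^2/\epsilon$, exceeds an absolute
constant. The lower bound on $N_1$ is attained on convex functions.
\end{theorem}

\begin{proof}
If $\|g_j\|>\epsilon$ for all $j<k$, then $t_j\le(j+1)/\epsilon^2$ for these $j$. Summing
\eqref{decr} gives $\Delta\ge\epsilon^2\log(k+1)/(2L)$, which proves the upper bound on
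$N_1$.

Under A.2 we have $\|g_j\|\ge\Delta_j/R\ge\Delta_k/R$ for $j\le k$, so that
$t_k\le(k+1)R^2/\Delta_k^2$. By \eqref{decr},
\[
\frac1{\Delta_{k+1}}-\frac1{\Delta_k}\ge\frac{\Delta_k-\Delta_{k+1}}{\Delta_k^2}
\ge\frac1{2LR^2(k+1)} .
\]
Thus $\Delta_k\le2LR^2/\log(k+1)$, which proves the upper bound on $N_2$.

For the lower bounds, let $f$ be given by Theorem~\ref{exp-t}, restricted to a
finite-dimensional subspace as before. On the function $x\mapsto Af(x/B)$, whose gradient
has Lipschitz constant $A(M+1)/B^2$, the method generates the iterates $Bx_k$. The choice
\[
A=\Delta,\qquad B=\frac{G\Delta}{2\epsilon},\qquad M+1=\frac{G^2L\Delta}{4\epsilon^2}
\]
satisfies A.1 with an initial gap of at most $\Delta$, and it keeps the gradient norm at
least $2\epsilon$ for $e^{M/4}$ iterations. The choice
\[
A=\frac{8\epsilon}{G^2},\qquad B=\frac R4,\qquad M+1=\frac{G^2LR^2}{128\,\epsilon}
\]
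satisfies A.2, and it keeps the optimality gap at least $2\epsilon$ for $e^{M/4}$
iterations.
\end{proof}

\subsection{Related methods and inexact linesearches}

The Dai--Yuan method \cite{DY99} and the conjugate descent method \cite{Flet87} replace
the denominator $\|g_k\|^2$ in \eqref{FR} by $\ip{d_k}{g_{k+1}-g_k}$ and by
$-\ip{d_k}{g_k}$, respectively. By \eqref{pk}, the three denominators coincide when the
linesearch is exact. \emph{All our theorems therefore hold for these two methods.}

Exact steps satisfy the strong Wolfe curvature condition for every value of its constant.
By \eqref{two}, under A.3 they also satisfy the Armijo condition for every constant up to
$1/(\sqrt\kappa+1)$. For such constants, the run of Theorem~\ref{poly-t} is one of those
covered by the convergence theorem of \cite{AlBa85}. In the planar example, the ratio of
the actual decrease to its linear prediction is $(1-a)/2$, so that any Armijo constant
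below $\half$ can be accommodated. \emph{The strong Wolfe conditions thus cannot guarantee
linear convergence on strongly convex functions, even in two variables.}

\section{Conclusions}

We have shown that the Fletcher--Reeves method with exact linesearches can converge
sublinearly on strongly convex functions of two variables, whatever the condition number
$\kappa>1$. In unrestricted dimension, its worst-case complexity is
$\epsilon^{-(\sqrt\kappa-1)+o(1)}$ on strongly convex functions, and it is exponential in
the steepest-descent bound on convex and on nonconvex functions. Restarting along the
negative gradient every $r$ iterations restores the steepest-descent bounds, up to the
factor $r$. Restarts are usually recommended on numerical grounds, and our results show
that they also change the worst-case complexity exponentially.

Some questions are not settled here. The examples that match the upper bounds have a
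dimension that grows with the number of iterations, and we do not know the exact rates in
a fixed dimension. We have not determined the $o(1)$ term in the exponent, nor the best
constant $\theta$ in Theorem~\ref{main-exp}, and our upper bounds assume exact
linesearches. Finally, our objectives are only guaranteed to have Lipschitz gradients. It
would be interesting to know how much additional smoothness is needed for the asymptotic
rate to be linear.

\begin{thebibliography}{99}
\small

\bibitem{AlBa85} M.~Al-Baali. Descent property and global convergence of the
Fletcher--Reeves method with inexact line search. \emph{IMA J. Numer. Anal.},
5:121--124, 1985.

\bibitem{ALM18} D.~Azagra, E.~Le~Gruyer and C.~Mudarra. Explicit formulas for $C^{1,1}$
and $C^{1,\omega}_{\rm conv}$ extensions of 1-jets in Hilbert and superreflexive spaces.
\emph{J. Funct. Anal.}, 274:3003--3032, 2018.

\bibitem{CGT10} C.~Cartis, N.~I.~M. Gould and Ph.~L. Toint. On the complexity of steepest
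descent, Newton's and regularized Newton's methods for nonconvex unconstrained
optimization problems. \emph{SIAM J. Optim.}, 20:2833--2852, 2010.

\bibitem{CGT17} C.~Cartis, N.~I.~M. Gould and Ph.~L. Toint. Worst-case evaluation
complexity and optimality of second-order methods for nonconvex smooth optimization.
arXiv:1709.07180, 2017.

\bibitem{CR22} R.~Chan--Renous-Legoubin and C.~W. Royer. A nonlinear conjugate gradient
method with complexity guarantees and its application to nonconvex regression.
\emph{EURO J. Comput. Optim.}, 10:100044, 2022.

\bibitem{CW72} H.~Crowder and P.~Wolfe. Linear convergence of the conjugate gradient
method. \emph{IBM J. Res. Develop.}, 16:431--433, 1972.

\bibitem{DY99} Y.-H. Dai and Y.~Yuan. A nonlinear conjugate gradient method with a strong
global convergence property. \emph{SIAM J. Optim.}, 10:177--182, 1999.

\bibitem{DFST} S.~Das~Gupta, R.~M. Freund, X.~A. Sun and A.~Taylor. Nonlinear conjugate
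gradient methods: worst-case convergence rates via computer-assisted analyses.
\emph{Math. Program.}, 2024. arXiv:2301.01530.

\bibitem{Diao26} R.~Diao. Counterexamples for BFGS-type methods under arbitrary strong
Wolfe constants. arXiv:2609.09686, 2026.

\bibitem{Flet87} R.~Fletcher. \emph{Practical Methods of Optimization}. Wiley, second
edition, 1987.

\bibitem{FR64} R.~Fletcher and C.~M. Reeves. Function minimization by conjugate
gradients. \emph{Comput. J.}, 7:149--154, 1964.

\bibitem{GN92} J.~C. Gilbert and J.~Nocedal. Global convergence properties of conjugate
gradient methods for optimization. \emph{SIAM J. Optim.}, 2:21--42, 1992.

\bibitem{KV24} S.~Karimi and S.~A. Vavasis. Nonlinear conjugate gradient for smooth
convex functions. \emph{Math. Program. Comput.}, 16, 2024.

\bibitem{NY83} A.~S. Nemirovski and D.~B. Yudin. \emph{Problem Complexity and Method
Efficiency in Optimization}. Wiley, 1983.

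\bibitem{Nest04} Yu.~Nesterov. \emph{Introductory Lectures on Convex Optimization}.
Kluwer, 2004.

\bibitem{Powe76} M.~J.~D. Powell. Some convergence properties of the conjugate gradient
method. \emph{Math. Program.}, 11:42--49, 1976.

\bibitem{Powe77} M.~J.~D. Powell. Restart procedures for the conjugate gradient method.
\emph{Math. Program.}, 12:241--254, 1977.

\bibitem{Powe84} M.~J.~D. Powell. Nonconvex minimization calculations and the conjugate
gradient method. In \emph{Numerical Analysis}, Lecture Notes in Mathematics 1066,
122--141. Springer, 1984.

\bibitem{THG17} A.~B. Taylor, J.~M. Hendrickx and F.~Glineur. Smooth strongly convex
interpolation and exact worst-case performance of first-order methods.
\emph{Math. Program.}, 161:307--345, 2017.

\bibitem{Zout70} G.~Zoutendijk. Nonlinear programming, computational methods. In
J.~Abadie, editor, \emph{Integer and Nonlinear Programming}, 37--86. North-Holland, 1970.

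\end{thebibliography}
\end{document}
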